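\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cond}{cond}
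\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Congruence primes without theta series]{Congruence primes for automorphic forms on unitary groups without theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Klosin showed that a prime in the denominator of a normalized standard $L$-value of a Hecke eigenform $f$ on $\U(n,n)(\A_F)$ is a congruence prime for $f$. We give a simpler proof, in which the congruence is read off from one Fourier coefficient of a restricted Eisenstein series. It needs no theta series, no formula for singular Fourier coefficients and no integrality theorem for abelian $L$-values, and it removes the hypotheses on the class group and on the auxiliary level. We end with an example showing that the original statement needs two corrections, which are incorporated in ours.
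\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hida \cite{Hida81} on elliptic modular forms, one expects special values of $L$-functions to detect congruences between automorphic forms. For Siegel cusp forms of level one Katsurada \cite{Katsurada} proved that a prime in the denominator of a normalized standard $L$-value is a congruence prime. Brown and Klosin \cite[Theorem 4.3]{BK} obtained a criterion of this kind for $\U(n,n)$ over a totally real field, allowing both a level and a twist, and applied it to Ikeda lifts. The purpose of this paper is to give a simpler proof of their criterion.

The result is as follows. Let $F$ be totally real of degree $d$, let $K/F$ be a CM extension, and let $f$ be a cuspidal Hecke eigenform on $\U(n,n)(\A_F)$ of parallel weight $k$ and level $\fM$. Let $\xi$ be a Hecke character of $K$ of infinity type $(z/|z|)^{-t}$, where $-k\le t<-4n$. Let $\ell>k$ be a prime not dividing the discriminant of $K$, the level or the conductor. Suppose that $f$ is $\ell$-integral and suitably normalized, and that
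\[
\frac{\pi^{dn^2}}{\vol(\mF)}\,\ov{L^{\rm alg}(2n+t/2,f,\xi;\st)}
\]
has valuation $-b<0$ at a prime $\varpi$ over $\ell$, where $\mF$ is a fundamental domain of level $\fM$. Then $f$ is congruent modulo $\varpi^b$ to a form $f'$ orthogonal to $f$. The precise statement is Theorem \ref{main}.

Any such proof has to produce an integral form $\Xi$ whose inner product with $f$ is the $L$-value. In \cite{BK}, following \cite{Klosin}, $\Xi$ is the trace from an auxiliary level of the product of a theta series and an Eisenstein series. This requires the level, character and integrality of the theta series, and Shimura's identity expressing a Rankin--Selberg convolution of Fourier coefficients through Hecke eigenvalues. It also requires the singular Fourier coefficients of the Eisenstein series, and with them the integrality of Hecke $L$-values at negative integers.

We use none of these. Our $\Xi$ is a Fourier coefficient in the second variable of an Eisenstein series on $\U(2n,2n)$, differentiated and restricted to $\U(n,n)\times\U(n,n)$. It has level $\fM$ by construction, and its inner product with $f$ unfolds to the Hecke series which defines the $L$-function. The differential operator is just a power of one determinant. For integrality we write the Eisenstein series as an average, at one auxiliary prime, of series having only non-singular Fourier coefficients. Apart from classical identities of Cayley and Hua, the construction quotes only general facts on which \cite{BK} also relies: the Euler product of the Hecke series, the continuation and the non-singular local coefficients of Eisenstein series, and the $q$-expansion principle.

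The doubling method is due to Garrett \cite{Garrett}, B\"ocherer \cite{Bocherer}, and Piatetski-Shapiro and Rallis \cite{PSR}. Extracting congruences from a Fourier coefficient of the restriction is the method of \cite{Katsurada}. The closest work on $\U(n,n)$ is that of Takeda, who studies general differential operators of the kind used here \cite{Takeda1} and applies the pullback formula to congruences for Klingen--Eisenstein series over $\Q$ \cite{Takeda2}. Sections which produce the Euler factors at the level go back to Shimura \cite{Sh95}; see also Jin \cite{Jin}. Integrality of symplectic pullbacks is treated in \cite{PSS}. Removing singular coefficients by a choice of section at one place is a standard device (see e.g.\ \cite{Eischen}), and controlling singular coefficients by the others is an idea of Serre \cite{Serre}, developed in \cite{DR,BoKi}. We have not seen the averaging argument of Proposition \ref{integrality} elsewhere.

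Our hypotheses are weaker than those of \cite{BK}, but we have had to correct the statement in two places. The Fourier coefficient assumed to be a unit must carry a complex conjugation, and at the endpoint $t=-k$ the form $f'$ need not be cuspidal. Section \ref{example} shows that the statement is false if either correction is omitted. We do not revisit the applications to Ikeda lifts.

\section{Notation and terminology}

\subsection{Number fields and Hecke characters}
Let $F$ be a totally real field of degree $d$ with adele ring $\A$. Let $K$ be a totally imaginary quadratic extension of $F$, with discriminant $D_K$ and quadratic character $\chi_K$. We identify the set $\ba$ of real places of $F$ with a CM type, and a power of a quantity indexed by $\ba$ means the product of the powers of its components. Subscripts $\ba$ and $\bff$ denote infinite and finite parts. For a finite place $v$ of $F$ we write $\Oo_v$, $\varpi_v$, $q_v$ for the integers, a uniformizer and the size of the residue field of $F_v$, and $\Oo_{K,v}$ for the integers of $K_v=K\otimes_FF_v$. Put $|x|_K=|x\ov x|_F$ and $e(z)=e^{2\pi iz}$. Let $\prod_ve_v$ be the character of $\A/F$ with $e_v=e$ for $v\in\ba$.

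Fix an odd prime $\ell\nmid D_K$ and embeddings $\ov\Q\subset\ov\Q_\ell\subset\C$. A complex number is \emph{integral} if it lies in $\ov\Z_\ell$, and a \emph{unit} if it lies in $\ov\Z_\ell^\times$. We write $x\sim y$ if $x$ is a unit times $y$. A finite adelic matrix is \emph{trivial at $\ell$} if its components over $\ell$ equal $1$.

Let $\xi$ be a unitary Hecke character of $K$ with $\xi_\ba(z)=(z/|z|)^{-t}$, and assume that $\ff=\Oo_F\cap\cond(\xi)$ is prime to $\ell$. Its restriction $\xi_F$ to $\A^\times$ has finite order. If a finite idele $y$ is trivial at $\ell$ then $\xi(y)$ is a unit, since some power of it equals $(x/|x|)^t$ with $x\in K^\times$ prime to $\ell$.

\subsection{Unitary group}
Put $x^*={}^t\ov x$ and $\hat x=(x^*)^{-1}$, and let $S_n$ be the space of hermitian matrices of size $n$. Let $G_n$ be the group over $\Oo_F$ defined by $gJg^*=J$, where $J=\smat{0&-1_n\\1_n&0}$. We write $g=\smat{a_g&b_g\\c_g&d_g}$ and
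\[
\mm(x)=\mat{x&0\\0&\hat x},\qquad \nn(b)=\mat{1&b\\0&1},\qquad \nn^-(c)=\mat{1&0\\c&1}.
\]
The Siegel parabolic $P_n$ is defined by $c_g=0$. Taking the row space of the lower half of $g$ identifies $P_n\backslash G_n$ with the variety of maximal isotropic subspaces. Fix an ideal $\fM\subset\Oo_F$ prime to $\ell$, and put
\[
\mK_v=\{g\in G_n(\Oo_v):c_g\equiv0\bmod\fM\},\qquad \mK=\prod_v\mK_v .
\]

\subsection{Automorphic forms}
Let $\HH_n$ be the space of $z\in\Mat_n(\C)$ with $(z-z^*)/2i>0$. Put $\eta(z)=\det((z-z^*)/2i)$ and $j(g,z)=\det(c_gz+d_g)$. A function $f$ of weight $k$ on $G_n(F)\backslash G_n(\A)$ has components $f_c$ on $\HH_n^\ba$, for $c\in G_n(\A_\bff)$, given by
\[
f_c(g_\ba i)=j(g_\ba,i)^kf(g_\ba c).
\]
By strong approximation and Hilbert's Theorem 90, a smooth $f$ is determined by the $f_{\mm(r)}$ with $r\in\GL_n(\A_{K,\bff})$. If $f$ is a holomorphic automorphic form we write
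\[
f_{\mm(r)}(z)=\sum_{h\in S_n(F),\ h\ge0}a_f(h,r)\,e_\ba(\tr hz).
\]
The $a_f(h,r)$ are the normalized coefficients $e_\ba(-i\tr h)c_f(h,r)$ of \cite{BK}. We call $f$ \emph{integral} if $a_f(h,r)$ is integral for all $h$ and all $r$ trivial at $\ell$. Let $\rho$ denote right translation. We use the $q$-expansion principle in the following form (\cite[\S8.4]{Hida04}, \cite[\S7.1.2]{Lan}, \cite{Lan2}).

\begin{itemize}
\item[(Q)] If $f$ is integral and fixed by $G_n(\Oo_v)$ for all $v\mid\ell$, then $\rho(c)f$ is integral for every $c\in G_n(\A_\bff)$ trivial at $\ell$.
\end{itemize}

Let $\mM_{n,k}(\fM)\supset\mS_{n,k}(\fM)$ be the spaces of holomorphic forms and cusp forms of weight $k$ fixed by $\mK$. For these, $a_f(h,\gamma ru)=(\ov{\det\gamma})^{-k}a_f(\gamma^*h\gamma,r)$ when $\gamma\in\GL_n(K)$ and $u\in\GL_n(\widehat\Oo_K)$. So integrality may be tested on finitely many $r$, trivial at $\ell$, whose determinants represent the ideal classes, as is done in \cite{BK}. The coefficients of an integral form in $\mM_{n,k}(\fM)$ lie in a finite extension of $\Q_\ell$, because this space has a basis with coefficients in a number field \cite[\S10]{Sh00}. We write $f\equiv f'\pmod{\varpi^b}$ if $\varpi^{-b}(f-f')$ is integral.

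Normalize Haar measure on $G_n(\A)$ so that each $\mK_v$ and the stabilizer of $i$ have volume one, and $\HH_n$ carries $d\mu=\eta(z)^{-2n}dz$ with $dz$ Lebesgue measure. Put
\[
(f_1,f_2)=\int_{G_n(F)\backslash G_n(\A)}f_1\ov{f_2}\,dg .
\]
The product $\langle\ ,\ \rangle$ of \cite{BK} and \cite[(10.9.6)]{Sh97} is this divided by the total volume. The locally symmetric space of level $\mK$ has some number $h_0$ of components, all of the same volume $\vol(\mF)$. The generic stabilizer is the group of roots of unity of $K$, whose order is prime to $\ell$. Therefore
\begin{equation}\label{norms}
(f,f)\sim h_0\vol(\mF)\langle f,f\rangle .
\end{equation}
Changing $d\mu$ by a power of $2$, as other normalizations do, has no effect on this.

\subsection{$L$-functions}
For $g\in G_n(F_v)$ let $\nu(g)\in K_v^\times/\Oo_{K,v}^\times$ be the product of those elementary divisors of $g$ which lie in the valuation ring, formed at each prime of $K$ over $v$. For $v\nmid\ff$ put
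\[
\Lambda_v(s,\xi)=\prod_{j=0}^{2n-1}L_v(2s-j,\xi_F\chi_K^j),\qquad
\fX_v=\begin{cases}G_n(F_v)&v\nmid\fM,\\ \bigcup_x\mK_v\mm(x)\mK_v&v\mid\fM,\end{cases}
\]
where $x$ runs over $\GL_n(K_v)\cap\Mat_n(\Oo_{K,v})$. Following \cite{BK}, we use Shimura's standard $L$-function $L(s,f,\xi;\st)=\prod_{v\nmid\ff}L_v(s)$ of a Hecke eigenform $f\in\mS_{n,k}(\fM)$. It is defined by the Hecke series \cite[\S20.6]{Sh00}: for $\operatorname{Re}s$ large,
\begin{equation}\label{hecke}
\int_{\fX_v}\xi(\nu(g))\,|\nu(g)|_K^s\,\rho(g)f\,dg=
\begin{cases}\Lambda_v(s,\xi)^{-1}L_v(s)f&v\nmid\fM,\\ L_v(s)f&v\mid\fM.\end{cases}
\end{equation}
The formulas for $L_v$ in terms of Satake parameters displayed in \cite{BK} are \cite[Theorem 19.8]{Sh00}. At split places they involve a labelling of the two primes. The labelling in \eqref{hecke} is the one for which the infinity types of $f$ and $\xi$ combine to $k+t$, as they do in \cite[\S3.2]{BK}.

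\section{An inner product relation}

From now on $-k\le t<-4n$ and $\ell>k$. Put $N=2n$, $G=G_n$, $H=G_N$, $P=P_N$ and
\[
\kappa=-t,\qquad\lambda=k+t,\qquad s_0=2n+t/2,\qquad\alpha=s+\kappa/2,\qquad\beta=s-\kappa/2 .
\]
Thus $2N<\kappa\le\ell-1$, and $(\alpha,\beta)=(N,N-\kappa)$ at $s=s_0$. Let $\Gamma_n(s)=\pi^{n(n-1)/2}\prod_{j=0}^{n-1}\Gamma(s-j)$.

\subsection{Eisenstein series}
A \emph{section} at a finite place $v$ is a family of smooth functions on $H(F_v)$, polynomial in $q_v^{\pm s}$, such that
\[
\phi_v(ph)=\ov\xi(\det a_p)\,|\det a_p|_K^s\,\phi_v(h)\qquad(p\in P(F_v)).
\]
For $v\nmid\ff$ let $\phi_v^0$ be the section equal to $1$ on $H(\Oo_v)$. A function $\Psi\in C_c^\infty(S_N(F_v))$ defines a \emph{big cell section}, which is supported on $PJ\nn(S_N)$ and takes the value $\Psi(b)$ at $J\nn(b)$. Put $\widehat\Psi(T)=\int\Psi(b)e_v(-\tr Tb)\,db$, where $S_N(\Oo_v)$ has volume one. At infinity we always take $\phi_\ba(h)=j(h,i)^{-\kappa}|j(h,i)|^{-2\beta}$.

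Let $\Sigma$ be a finite set of finite places, prime to $\ell$ and containing the divisors of $\ff$. For $\phi=\phi_\ba\prod_v\phi_v$ with $\phi_v=\phi_v^0$ outside $\Sigma$, put
\begin{equation}\label{eis}
D(h,s)=\pi^{-dN(N+1)/2}\prod_{v\notin\Sigma}\Lambda_v(s,\ov\xi)\sum_{\gamma\in P(F)\backslash H(F)}\phi(\gamma h).
\end{equation}
This converges for $\operatorname{Re}s$ large and continues to a meromorphic family of automorphic forms \cite{Langlands}. We need two local formulas of Shimura, both only for non-singular $T$.

\begin{itemize}
\item[(F)] \cite[Theorem 13.6]{Sh97} For $v\nmid\ff$,
\[
\Lambda_v(s,\ov\xi)\int_{S_N(F_v)}\phi_v^0(J\nn(b))e_v(-\tr Tb)\,db=g_{T,v}\bigl(\ov\xi(\varpi_v)q_v^{-2s}\bigr)
\]
with $g_{T,v}\in\Z[X]$. If $v\nmid D_K$ and $T$ is unimodular at $v$, then $g_{T,v}=1$.
\item[(A)] \cite[Theorem 4.2, (4.34.K), (4.35.K)]{Sh82} For $Y>0$ the integral over complex hermitian matrices
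\[
W(Y,T)=\det Y^\beta\int\det(X+iY)^{-\kappa}|\det(X+iY)|^{-2\beta}e(-\tr TX)\,dX
\]
continues to an entire function of $s$. At $s_0$ it vanishes unless $T>0$, and then it equals $i^{-N\kappa}2^{N-N\beta}\pi^{N^2}\Gamma_N(N)^{-1}e^{-2\pi\tr TY}$.
\end{itemize}

\begin{lemma}\label{regular}
Suppose that each $\phi_v$ with $v\in\Sigma$ is the big cell section of a function $\Psi_v$ with integral values, and that some $\widehat\Psi_v$ vanishes on singular matrices. Then $D(h,s)$ has no pole at $s_0$, and $D(\cdot,s_0)$ is an integral holomorphic form of weight $\kappa$.
\end{lemma}

\begin{proof}
Only the big cell contributes to $D_{\mm(r)}(X+iY,s)$, so the coefficient of $e_\ba(\tr TX)$ is a product of local integrals. We have $J\nn(b)\mm(r)=\mm(\hat r)J\nn(r^{-1}b\hat r)$. Hence the coefficient is zero for singular $T$, and otherwise, with $T'=r^*Tr$, it is
\[
\frac{\xi(\ov{\det r})\,|\det r|_K^{N-s}}{\operatorname{covol}S_N(\Oo_F)}\prod_{v\in\Sigma}\widehat\Psi_v(T')\prod_{v\notin\Sigma}g_{T',v}\bigl(\ov\xi(\varpi_v)q_v^{-2s}\bigr)\prod_{v\in\ba}\frac{W(Y_v,T_v)}{\pi^{N(N+1)/2}} .
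\]
This is entire, so $D$ has no pole. At $s_0$ the last product is zero unless $T>0$, when it is a unit times $e_\ba(i\tr TY)$. The first factor is a unit if $r$ is trivial at $\ell$, since $\ell\nmid2D_K$. The $\widehat\Psi_v(T')$ are integral because $v\nmid\ell$, and the values of the $g_{T',v}$ are integral because $-2s_0=\kappa-2N>0$.
\end{proof}

\begin{prop}\label{integrality}
Suppose that for each $v\in\Sigma$ the values of $\phi_v$ on $H(\Oo_v)$ are integral and independent of $s$. Then $D(h,s)$ has no pole at $s_0$, the form $D=D(\cdot,s_0)$ is holomorphic, and $a_D(T,r)$ is integral whenever $T\ne0$ and $r$ is trivial at $\ell$.
\end{prop}

\begin{proof}
\emph{An auxiliary prime.} The Galois closure over $\Q$ of the compositum of $K$ and the class field of $\xi_F$ is unramified at $\ell$, hence disjoint from $\Q(\zeta_\ell)$. So there is a rational prime $q$, prime to $\Sigma$, which splits completely in this closure and is a primitive root modulo $\ell$. Then
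\begin{equation}\label{units}
1-q^j\ \text{ is a unit for }0<|j|<\ell-1 .
\end{equation}
Fix a place $\fq\mid q$ of $F$. We identify $H(F_\fq)$ with $\GL_{2N}(\Q_q)$ and $S_N(F_\fq)$ with $\Mat_N(\Q_q)$, and we write $\xi_\fq=(\xi_1,\xi_1^{-1})$. By \eqref{units}, $\Lambda_\fq(s_0,\ov\xi)$ is a unit, and the pro-order of $U=\GL_{2N}(\Z_q)$ is prime to $\ell$. By (Q), the average $\Av_{U'}$ over an open subgroup $U'\subset U$ therefore preserves integrality.

Let $\phi'$ be the big cell section at $\fq$ of the function equal to $e_\fq(\tr b)$ on $q^{-1}\Mat_N(\Z_q)$ and to zero elsewhere. The Fourier transform of this function is supported on $1+q\Mat_N(\Z_q)$. Let $D'$ be the series \eqref{eis} with $\phi'$ in place of $\phi^0=\phi_\fq^0$.

For $v\in\Sigma$ the $H(\Oo_v)$-translates of $PJ\nn(S_N(\Oo_v))$ form an open cover of $(P\backslash H)(F_v)$. Refining it to a finite partition writes $\phi_v$ as a sum of translates of big cell sections with integral $\Psi$. By Lemma \ref{regular}, applied to $\Sigma\cup\{\fq\}$, and by (Q), the series $D'$ has no pole at $s_0$ and its value there is an integral holomorphic form.

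\emph{Averaging.} Let $\|h\|$ be the largest absolute value of a maximal minor of the lower half of $h\in\GL_{2N}(\Q_q)$. The spherical vectors in our induced representation and in its dual are
\[
\phi^0(h)=\ov\xi_1(\det h)|\det h|^s\|h\|^{-2s},\qquad
\phi^\vee(h)=\xi_1(\det h)|\det h|^{N-s}\|h\|^{2s-2N}.
\]
The invariant pairing between the two representations is
\[
[\psi,\psi^\vee]=\int_U\psi\psi^\vee\,du=c_0\int_{\Mat_N(\Q_q)}(\psi\psi^\vee)(J\nn(b))\,db,
\]
where $U$ has volume one and $c_0=q^{N^2}/\#(P\backslash H)(\mathbf F_q)$ is a unit. Thus $\Av_U\phi'=c(s)\phi^0$ where, with $X=q^{2s-2N}$,
\[
c(s)=[\phi',\phi^\vee]=c_0\sum_{b\in\Mat_N(\mathbf F_q)}e_\fq(q^{-1}\tr b)X^{\rk b}=c_0\prod_{j=0}^{N-1}(1-q^jX).
\]
To check the last equality it suffices to show that the sum vanishes at $X=q^{-j}$ for $0\le j<N$. There $X^{\rk b}$ is the proportion of $N\times j$ matrices $y$ with $by=0$. For each $y$ the trace is a non-zero linear form on $\{b:by=0\}$, so the sum over this space is zero.

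We conclude that $D(\cdot,s)=c(s)^{-1}\Av_UD'(\cdot,s)$, and by \eqref{units} that $c(s_0)\sim1-q^{-\kappa}\ne0$. This proves the first two assertions. It also proves the third if $\kappa<\ell-1$, which is automatic when $t>-k$.

\emph{The case $\kappa=\ell-1$.} We average over a smaller group. Let
\[
y=(\diag(1,\dots,1,q^{-1}),1_N)\in\GL_N(K_\fq),\qquad \mu=\mm(y),\qquad U'=U\cap\mu U\mu^{-1}.
\]
The group $U'$ is the stabilizer of a line modulo $q$. It has two orbits on $P\backslash H$, distinguished by whether $\|u\mu\|$ is $1$ or $q$ for $u\in U$. As $s_0\ne0$, we can write $\Av_{U'}\phi'=A\phi^0+B\rho(\mu)\phi^0$ with $A,B$ holomorphic near $s_0$. Now set $s=s_0$.

The element $\nn(\diag(0,\dots,0,q^{-1}))$ fixes $\psi^\vee=\rho(\mu)\phi^\vee$ and multiplies $\phi'$ by a scalar different from $1$. Hence $[\phi',\psi^\vee]=0$, and so $B=-\omega A$ with $\omega=[\phi^0,\psi^\vee]$ integral. The section $\psi=\phi^0-\omega\rho(\mu)\phi^0$ has integral values, and $[\psi,\psi^\vee]=0$. On $U$ a unit multiple of $\psi^\vee$ takes only the values $1$ and $q^{-\kappa}$, so it is congruent to $\phi^\vee$ modulo $c(s_0)$. Therefore $c(s_0)$ divides $[\psi,\phi^\vee]$. Since $c(s_0)=A[\psi,\phi^\vee]$, the number $A^{-1}$ is integral, and so is the form $D-\omega\rho(\mu)D=A^{-1}\Av_{U'}D'$.

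It follows that $a_D(T,r)-\omega^ja_D(T,ry^j)$ is integral for all $j\ge0$. If $T\ne0$ we may multiply $r$ by a permutation matrix at $\fq$ so that the last column of $r^*Tr\in\Mat_N(\Q_q)$ is non-zero. For large $j$ the matrix $(ry^j)^*Try^j$ is then not in $\Mat_N(\Z_q)$, and $a_D(T,ry^j)=0$.
\end{proof}

\subsection{The form $\Xi$}
Define $\iota:G\times G\to H$ and $\delta\in H(\Oo_F)$, in blocks of size $n$, by
\[
\iota(g,g')=\mat{a_g&0&b_g&0\\0&a_{g'}&0&b_{g'}\\c_g&0&d_g&0\\0&c_{g'}&0&d_{g'}},\qquad
\delta=\mat{0&0&-1&0\\0&1&0&0\\1&-1&0&0\\0&0&1&1}.
\]
The embedding corresponds to an orthogonal decomposition $K^{2N}=V\oplus V'$. The maximal isotropic subspaces meeting $V$ trivially are graphs, and $g\mapsto P\delta\iota(g,1)$ identifies $G$ with this open subset of $P\backslash H$.

From now on $\Sigma$ is the set of places dividing $\fM\ff$. For $v\mid\ff$ put $\fX_v=\mK_v$, and read $\nu(g)$ as $1$ there.

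\begin{lemma}\label{sections}
There are sections $\phi_v$ as in Proposition \ref{integrality}, fixed by $\iota(\mK_v,1)$, such that for every finite $v$
\[
\phi_v(\delta\iota(g,1))=\begin{cases}\ov\xi(\nu(g))\,|\nu(g)|_K^s&g\in\fX_v,\\0&g\notin\fX_v.\end{cases}
\]
\end{lemma}

\begin{proof}
For $v\mid\ff$ take the section supported on $P\delta\iota(\mK_v,1)$ and equal to $1$ on $\delta\iota(\mK_v,1)$. Its non-zero values on $H(\Oo_v)$ are roots of unity.

Let $v\nmid\ff$, and write $\delta\iota(g,1)\in pH(\Oo_v)$ with $p\in P(F_v)$. Up to the order and signs of the columns, the lower half of $\delta\iota(g,1)$ is $(g\ \ 1_N)$. Its maximal minors generate $\nu(g^{-1})^{-1}$, and $\nu(g^{-1})=\ov{\nu(g)}$ because $g$ is unitary. Thus $\det a_p=\nu(g)$ modulo $\Oo_{K,v}^\times$, and $\phi_v^0$ has the required values on $\fX_v$. This settles $v\notin\Sigma$.

If $v\mid\fM$ and $v\nmid\ff$, the Iwahori factorization of $\mK_v$ shows that $\fX_v$ consists of the elements $g=\nn(b)\mm(x)\nn^-(c)$ with $b,x\in\Mat_n(\Oo_{K,v})$ and $c\in\fM\Mat_n(\Oo_{K,v})$. The point $P\delta\iota(g,1)$ is the row space of
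\[
\mat{x&-1&0&-b\\c&0&1&x^*}.
\]
With $x$ arbitrary and $b,c$ hermitian, these matrices form a chart of $P\backslash H$, in which the graphs are the points with $x$ invertible. The conditions on $b,x,c$ define a compact open subset $\Omega$ of the chart. It is the closure of the image of $\fX_v$, so it is stable under $\iota(\mK_v,1)$. Take $\phi_v$ to be $\phi_v^0$ times the characteristic function of $\Omega$.
\end{proof}

Let $D$ be formed with these sections. For a smooth function $\Phi$ on $\HH_N^\ba$ put
\[
(\nabla\Phi)(z,w)=\det\Bigl(\frac1{2\pi i}\frac{\partial}{\partial u}\Bigr)^{\lambda}\,\Phi\Bigl(\mat{z&0\\u&w}\Bigr)\Big|_{u=0}\qquad(z,w\in\HH_n^\ba),
\]
where the derivatives are holomorphic ones. The element $\iota(g,1)$ sends $(z,u,w)$ to $(gz,\,u(c_gz+d_g)^{-1},\,w)$, with automorphy factor $j(g,z)$. By the chain rule, $\nabla$ takes the weight $\kappa$ action of $\iota(g,1)$ to the action of $g$ of weight $\kappa+\lambda=k$ in the variable $z$.

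Fix $\tau>0$ in $S_n(F)$ and $r\in\GL_n(\A_{K,\bff})$ trivial at $\ell$. By what was just said,
\[
\mE(g,w,s)=j(g_\ba,i)^{-k}\bigl(\nabla D_{\iota(g_\bff,\mm(r))}\bigr)(g_\ba i,w,s)
\]
is a function of weight $k$ on $G(F)\backslash G(\A)/\mK$. We define $\Xi(g)$ to be the coefficient of $e_\ba(\tr\tau w)$ in $\mE(g,w,s_0)$.

\begin{lemma}\label{xi}
The form $\Xi$ lies in $\mM_{n,k}(\fM)$ and is integral. It is a cusp form if $t>-k$.
\end{lemma}

\begin{proof}
By Koecher's principle each component of $D$ has a Fourier expansion over matrices $T=\smat{h&x\\x^*&\tau'}\ge0$. The operator $\nabla$ sends $e_\ba(\tr TZ)$ to $(\det x)^\lambda e_\ba(\tr(hz+\tau'w))$. If $\tau'=\tau$ then $h\ge x\tau^{-1}x^*$. So in every component of $\Xi$ only $h\ge0$ occur, and only $h>0$ if $\lambda>0$. In particular
\[
a_\Xi(h,r')=\sum_x(\det x)^\lambda\,a_D\Bigl(\mat{h&x\\x^*&\tau},\mat{r'&0\\0&r}\Bigr).
\]
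The sum is finite, as $x$ lies in a bounded part of a lattice. If $r'$ is trivial at $\ell$, the $x$ which occur are integral at the places over $\ell$, because $D$ is spherical there and $\ell\nmid D_K$. Now apply Proposition \ref{integrality}.
\end{proof}

\subsection{Inner product}
We use Cayley's identity (see \cite{CSS}) and Hua's integral \cite[Theorem 2.2.1]{Hua}. For matrices of size $n$ and $\operatorname{Re}\sigma$ large, they read
\begin{gather*}
\det(\partial/\partial u)^\lambda\det(z-u)^{-\alpha}=\frac{\Gamma_n(\alpha+\lambda)}{\Gamma_n(\alpha)}\det(z-u)^{-\alpha-\lambda},\\
\int_{\zeta^*\zeta<1}\det(1-\zeta^*\zeta)^{\sigma-2n}d\zeta=\pi^{n^2}\frac{\Gamma_n(\sigma-n)}{\Gamma_n(\sigma)}.
\end{gather*}
Put $R(z,w)=\det(z+w)^{-k}|\det(z+w)|^{-2\beta}\eta(z)^\beta\eta(w)^\beta$ and $\sigma=k+\beta=\alpha+\lambda$. If $\Phi$ is holomorphic on $\HH_n$ and $\eta^{k/2}\Phi$ is bounded, Hua's integral gives the familiar reproducing formula
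\begin{equation}\label{reproduce}
\int_{\HH_n}R(z,w)\ov{\Phi(z)}\eta(z)^kd\mu(z)=(-2i)^{nk}4^{n(n-\sigma)}\pi^{n^2}\frac{\Gamma_n(\sigma-n)}{\Gamma_n(\sigma)}\,\ov{\Phi(-w^*)}.
\end{equation}
Indeed, an affine change of $z$ reduces this to $w=i$. Put $z=i(1+\zeta)(1-\zeta)^{-1}$. The integrand becomes $4^{n(n-\sigma)}\det(1-\zeta^*\zeta)^{\sigma-2n}d\zeta$ times the conjugate of the holomorphic function $\Phi(z)\det(z+i)^k$. By rotation invariance this function may be replaced by its value at $\zeta=0$.

\begin{thm}\label{inner}
If $f\in\mS_{n,k}(\fM)$ is a Hecke eigenform, then
\[
(\Xi,f)\sim\pi^{-dn(n+k+t+1)}\,\ov{a_f(\tau,r)}\ \ov{L(2n+t/2,f,\xi;\st)} .
\]
\end{thm}

\begin{proof}
We compute $(\mE(\cdot,w,s),f)$ for $\operatorname{Re}s$ large. On the group, $\nabla$ is given by right derivatives, which turn $D$ into another absolutely convergent Eisenstein series. So we may work term by term.

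The terms are indexed by the maximal isotropic subspaces $I\subset V\oplus V'$. Suppose that $I_0=I\cap V\ne0$, and let $Q\subset G$ be the parabolic stabilizing $I_0$. The projection of $I$ to $V$ lies in $I_0^\perp$, and the unipotent radical of $Q$ acts trivially on $I_0^\perp/I_0$. Hence this radical preserves $I$, acting with determinant one. The sum of the terms with a given $I_0$ is thus left invariant under $Q(F)$ and under the adelic points of the radical. Since $f$ is cuspidal, the terms with $I_0\neq0$ contribute nothing.

The other terms form the free orbit $\delta\iota(G(F),1)$. They unfold to the integral over $G(\A)$ of $\ov f$ against the single term $\gamma=\delta$. Substitute $\mm(r)g_\bff$ for $g_\bff$. The element $p=\delta\iota(\mm(r),\mm(r))\delta^{-1}$ lies in $P(\A_\bff)$ and has $d_p=\mm(r)$, so it contributes the unit $\epsilon=\ov\xi(\det\mm(r))$. By Lemma \ref{sections} and \eqref{hecke}, the integral over $G(\A_\bff)$, together with the factors $\Lambda_v$ in \eqref{eis}, replaces $\ov f$ by $\epsilon\,\ov{L(\ov s,f,\xi;\st)}\ \ov{f_{\mm(r)}}$.

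At a real place the term $\gamma=\delta$ is $\eta(Z)^\beta j(\delta,Z)^{-\alpha}\ov{j(\delta,Z)}{}^{-\beta}$, and $j(\delta,Z)=\det(z+w-u)$ for $Z=\smat{z&0\\u&w}$. In computing $\nabla$ we treat $u^*$ as an independent variable and set it equal to zero. Then $Z-Z^*$ is block triangular, so $\eta(Z)=\eta(z)\eta(w)$, and only the factor $j(\delta,Z)^{-\alpha}$ is differentiated. By Cayley's identity the result is
\[
(2\pi i)^{-n\lambda}\,\Gamma_n(\sigma)\Gamma_n(\alpha)^{-1}R(z,w).
\]
Applying \eqref{reproduce} at each real place, we obtain
\begin{equation}\label{exact}
(\mE(\cdot,w,s),f)=\epsilon\,C(s)^d\ \ov{L(\ov s,f,\xi;\st)}\ \ov{f_{\mm(r)}(-w^*)},
\end{equation}
where
\[
C(s)=(2i)^{-n\lambda}(-2i)^{nk}4^{n(n-\sigma)}\,\pi^{-n(n+\lambda+1)}\,\frac{\Gamma_n(\alpha+\lambda-n)}{\Gamma_n(\alpha)} .
\]
As $f$ is rapidly decreasing, \eqref{exact} continues to $s_0$. There $\alpha=2n$, and the quotient of gamma factors is $\prod_{j=0}^{n-1}(\lambda+j)!/(n+j)!$, which is a unit since $\ell>k$. Finally, the coefficient of $e_\ba(\tr\tau w)$ in $\ov{f_{\mm(r)}(-w^*)}$ is $\ov{a_f(\tau,r)}$.
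\end{proof}

\section{Congruence}

We can now prove the main result, which we state with all of its hypotheses.

\begin{thm}\label{main}
Let $F$ be a totally real field of degree $d$ and $K/F$ a totally imaginary quadratic extension. Let $n,k$ be positive integers and $\ell>k$ a prime not dividing $D_K$. Let $\xi$ be a Hecke character of $K$ with $\xi_\ba(z)=(z/|z|)^{-t}$, where $-k\le t<-4n$, and assume that $\fM$ and $\cond(\xi)$ are prime to $\ell$. Let $f\in\mS_{n,k}(\fM)$ be an integral Hecke eigenform such that $\ov{a_f(\tau,r)}$ is a unit for some $\tau>0$ and some $r$ trivial at $\ell$. Then the numbers
\[
L^{\rm alg}=\frac{L(2n+t/2,f,\xi;\st)}{\pi^{dn(k+2n+t+1)}\langle f,f\rangle}\qquad\text{and}\qquad
\mL=\frac{\pi^{dn^2}}{\vol(\mF)}\,\ov{L^{\rm alg}}
\]
have the following property. Let $E'/\Q_\ell$ be a sufficiently large finite extension, with uniformizer $\varpi$. If $-b=\val_\varpi(\mL)<0$, then there is an integral $f'\in\mM_{n,k}(\fM)$, orthogonal to $f$, such that $f-f'$ has coefficients in $E'$ and
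\[
f\equiv f'\pmod{\varpi^b}.
\]
If $t>-k$, then $f'\in\mS_{n,k}(\fM)$.
\end{thm}

\begin{proof}
By Theorem \ref{inner} and \eqref{norms} we have $h_0(\Xi,f)/(f,f)\sim\mL$. So there is an integral constant $c$ such that $(c\,\Xi,f)=\mL\,(f,f)$. The form
\[
f'=f-\mL^{-1}c\,\Xi
\]
is orthogonal to $f$. Take $E'$ to contain $\mL$ and the coefficients of $c\,\Xi$. By Lemma \ref{xi}, $f'$ is integral and congruent to $f$ modulo $\varpi^b$, and it is cuspidal if $t>-k$.
\end{proof}

\begin{rem}
As in \cite{BK}, the valuation of $\mL$ is given a meaning by Shimura's results that $L^{\rm alg}$ is algebraic for $f$ with algebraic coefficients \cite[Theorem 28.8]{Sh00} and that $\pi^{dn^2}/\vol(\mF)$ is algebraic \cite[\S24]{Sh97}. They play no other role. If $f$ has coefficients in the integers of a field containing $E'$, then so does $f'$.
\end{rem}

\begin{rem}\label{compare}
In \cite[Theorem 4.3]{BK} there is an auxiliary level $\fN$, divisible by $\fM$ and $\cond(\xi)$, for which $\#(\Oo_K/\fN\Oo_K)$ is assumed prime to $\ell$. This implies our condition on $\fM$ and $\cond(\xi)$. We do not need the other conditions on $\fN$, the conditions on the class group, the inequality $t<-6$, or the further restrictions on $(\tau,r)$.

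The two corrections mentioned in the introduction are these. First, \cite{BK} assumes that $a_f(\tau,r)$ is a unit, although it is the conjugate which enters through \cite[Theorem 3.5]{BK}. The two conditions agree if this coefficient is real, as one can arrange by dividing $f$ by it. Second, \cite{BK} asserts that $f'$ is cuspidal also for $t=-k$. This is deduced from the cuspidality of a theta series whose harmonic polynomial $\det^{k+t}$ is constant in that case. The counterexample below has $n=1$, which the statement in \cite{BK} allows. For $n>1$ and $t=-k$ we neither prove nor disprove that $f'$ can be chosen cuspidal.
\end{rem}

\section{An example}\label{example}

Let $F=\Q$, $K=\Q(i)$, $n=1$, $k=12$, $\fM=(1)$ and $\ell=691$. Since $h_K=1$ and $G_1(\Z)=\langle i\rangle\SL_2(\Z)$, the space $\mM_{1,12}(\fM)$ is spanned by the Eisenstein series $E_{12}$ and the discriminant $f=\Delta$. Let $\xi$ be the unramified character with $t=-12$. All the hypotheses of \cite[Theorem 4.3]{BK} on these data hold with $\tau=r=1$ and $\fN=(4)$. Evaluating \eqref{hecke} gives $L(s,f,\xi;\st)=L(s+5,\Delta)L(s+5,\Delta\otimes\chi_K)$, so
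\[
\mL=\frac{L(1,\Delta)L(1,\Delta\otimes\chi_K)}{\pi^2\|\Delta\|^2},\qquad\|\Delta\|^2=\int_\mF|\Delta|^2y^{10}\,dx\,dy .
\]

The periods $p_j=p_{10-j}=\int_0^\infty\Delta(iy)y^jdy$ are known \cite{KZ}:
\[
p_0=\tfrac{192}{691}\,\omega_+,\qquad(p_1,p_3,p_5)=\bigl(\tfrac{384}5,40,32\bigr)\omega_-,\qquad\omega_+\omega_-=\|\Delta\|^2 .
\]
We have $L(1,\Delta)=2\pi p_0$. The twist of $\Delta$ is $(\Delta(z+\frac14)-\Delta(z-\frac14))/2i$, and the substitutions $z\mapsto z/(1\pm4z)$ give
\begin{align*}
L(1,\Delta\otimes\chi_K)&=\pi\int_{-1/4}^{1/4}\Delta(z)\,dz=\pi\int_0^{i\infty}\Delta(z)\bigl((1+4z)^{10}-(1-4z)^{10}\bigr)dz\\
&=-2\pi\cdot192\cdot680400\,\omega_- .
\end{align*}
Hence
\[
\mL=-\frac{2^{18}\cdot3^7\cdot5^2\cdot7}{691}.
\]

No non-zero cusp form of weight $12$ and level one is orthogonal to $\Delta$, so $f'$ cannot be cuspidal. The form supplied by Theorem \ref{main} is a multiple of $E_{12}$, and we recover Ramanujan's congruence.

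Finally, choose an imaginary quadratic field in which $691$ splits, and in it an integer $c$ which is a unit in our sense while $691\mid\ov c$ in $\ov\Z_\ell$. The form $c\Delta$ is integral and its first coefficient is a unit, but $\mL$ is replaced by $\mL/c\ov c$. Without the conjugation in its hypothesis, the theorem would make $\Delta$ congruent modulo $691^2$ to a multiple of $E_{12}=1+\frac{65520}{691}e(z)+\cdots$. The first two coefficients show that this is impossible.

\end{document}
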